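# A Bailey Transform for Refined $q$-Trinomials and Warnaar's Exceptional Identities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the polynomial identities of types $E_7$, $D_6$ and $A_5$ for refined $q$-trinomial coefficients that Warnaar conjectured in 2000. A Bailey transform turns them into statements about weighted paths on three small graphs. As an application we prove the $E_6$ and $E_7$ identities conjectured by Warnaar and Pearce in 1994. We also obtain new trinomial Bailey pairs.

## 1. Brief review of the exceptional identities and of Bailey's method

The root system $E_8$ came to the theory of $q$-series by way of a magnet. In 1989 Zamolodchikov [1] found it in the spectrum of the critical Ising model in a magnetic field. Four years later Kedem, Klassen, McCoy and Melzer [2] guessed an eightfold sum for the Ising vacuum character, along with companions for $E_6$ and $E_7$. Warnaar and Pearce [3] proved the $E_8$ formula by making it finite, using the $q$-trinomial coefficients of Andrews and Baxter [4]. They then wrote down polynomial identities for $E_6$ and $E_7$, checked them for $L\le33$ and $L\le 37$ respectively, and left them as conjectures [5].

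In 2000 Warnaar [6] traced all three cases to stronger identities with two bounds. These involve the refined $q$-trinomial coefficients
$$
\mathcal T(L,M,a,b)=\sum_{\substack{k,x,y\ge0\\ k+x+y=L,\ y-x=a}}q^{k^2/2}{M\brack k}{M+b+x\brack M+b}{M-b+y\brack M-b}.\tag{1.1}
$$
Here $(a)_n=(a;q)_n$, and ${n\brack k}=(q)_n/(q)_k(q)_{n-k}$ is zero unless $0\le k\le n$. From three conjectures, for which he had "not a clue to a proof", Warnaar derived six infinite families of character identities.

The transformation theory of (1.1) was developed in [7,8]. The unbounded sums of [2] were later related to coset branching functions by Cherednik and Feigin [9]. To our knowledge, the polynomial conjectures of [6], and those of [5] for $E_6$ and $E_7$, have remained open.

Our approach goes back to Bailey [10]. For a kernel $K$, the relations
$$
\beta_L=\sum_r K(L,r)\alpha_r,\qquad \gamma_r=\sum_L K(L,r)\delta_L
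$$
imply $\sum_L\beta_L\delta_L=\sum_r\alpha_r\gamma_r$. Andrews and Berkovich [11] took $K$ to be a $q$-trinomial coefficient. They found conjugate pairs $(\gamma,\delta)$ in which the exponent of the weight is linear in $L$, first with a finite cut-off and then in the limit. For the kernel (1.1) we take, as they do, a weight with linear exponent, $\delta_L=t^L$. For a multinomial kernel attached to a root system, we obtain a conjugate pair by removing a cut-off.

To state the result, let $\mathfrak g$, a minuscule weight $\omega$ and an integer $\ell$ be one of
$$
(\mathfrak g,\omega,\ell)=(E_7,\omega_1,5),\qquad (D_6,\omega_5,6),\qquad (A_5,\omega_3,8).
$$
The nodes are labelled as in [6]. For $E_7$ the nodes $1,\dots,6$ form a chain and $7$ is joined to $4$. For $D_6$ the nodes $5$ and $6$ are joined to $4$.

Let $P$ and $Q$ be the weight and root lattices, with roots of squared length $2$. In each case $|\omega|^2=3/2$, and $-\omega$ lies in the Weyl orbit $W\omega$. For $n=\sum n_i\omega_i$ and $m=\sum m_i\alpha_i$ put
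$$
(q)_n=\prod_i(q)_{n_i},\qquad {m+n\brack n}=\prod_i{m_i+n_i\brack n_i}.
$$
The last product is zero unless $n\in P_+$ and $m\in Q_+$. For an integer $r$ and an odd integer $s$ define
$$
\begin{aligned}
B_{r,s}(L,M)=\sum_{j\in\mathbb Z}\Big\{&q^{j(\ell(\ell-2)j+2\ell r+2)/2}\,\mathcal T\big(L,M,(\ell-2)j+r,\ \ell j+\tfrac{s-1}2\big)\\
-\,&q^{((\ell-2)j+2r+1)(\ell j+1)/2}\,\mathcal T\big(L,M,(\ell-2)j+r+1,\ \ell j+\tfrac{s+1}2\big)\Big\}.
\end{aligned}\tag{1.2}
$$

**Theorem 1.** *Let $L,M\ge0$, and write $m=2M\omega-2n$. Then*
$$
\sum_{n\in L\omega+Q}q^{|n|^2}{2M+\frac L2-(n,\omega)\brack 2M}{m+n\brack n}=
\begin{cases}B_{0,1}(L,M)&\text{for }E_7,\ D_6,\\ B_{0,1}(L,M)+q^3B_{2,7}(L,M)&\text{for }A_5.\end{cases}\tag{1.3}
$$
*For $D_6$, the same sum taken over $n\in\omega_1+(L+1)\omega+Q$ equals $qB_{1,5}(L,M)$.*

The three cases of (1.3) are the conjectures of [6, §§4.2–4.4]. To compare them, note that the coordinate of $m$ at the node of $\omega$ is $3M-2(n,\omega)$. In the last term for $A_5$, replace $j$ by $-1-j$. The final assertion of the theorem is the companion conjecture mentioned in [6, §4.3].

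Section 2 contains the proof. Section 3 deduces the Warnaar–Pearce conjectures and some further identities, and Section 4 adds a few comments.

## 2. Refined $q$-trinomials, paths and the proof of Theorem 1

### 2.1 Preliminaries

Put $z_k=tq^{k/2}$. For $|c|\le N$ with $c\equiv N \pmod 2$, let $u_N(a,c)$ be the coefficient of $X^a$ in
$$
\frac{(t^2)_{N+1}}{(t/X)_{(N+c)/2+1}\,(tX)_{(N-c)/2+1}}.
$$
Put $u_N(a,c)=0$ for $|c|>N$. The $q$-binomial theorem, applied to the three sums in (1.1), gives our first conjugate pair:
$$
\sum_{L\ge0}t^L\,\mathcal T(L,M,a,b)=\frac{(-tq^{1/2})_M}{(t^2)_{2M+1}}\,u_{2M}(a,2b).\tag{2.1}
$$

Clearly $u_N(-a,-c)=u_N(a,c)$. For $N\ge1$ we have the recurrences (compare Burge [12])
$$
\begin{aligned}
u_N(a,c)&=u_{N-1}(a,c-1)+z_{N+c}\,u_{N-1}(a+1,c+1),\\
u_N(a,c)&=u_{N-1}(a,c+1)+z_{N-c}\,u_{N-1}(a-1,c-1).
\end{aligned}\tag{2.2}
$$
The first follows from
$$
1-t^2q^N=(1-z_{N+c}/X)+(z_{N+c}/X)(1-z_{N-c}X),
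$$
and the second follows by symmetry.

At $|c|=N$ our convention discards a term in which one of the two products in the denominator is empty. That term contains powers of $X$ of one sign only. Hence the first recurrence can fail only if $c=N$, $a<0$ or $c=-N$, $a\ge0$. The second can fail only if $c=N$, $a\le0$ or $c=-N$, $a>0$.

For $s\not\equiv N\pmod 2$ define
$$
\begin{aligned}
Y_N(r,s)=\sum_j\Big\{&q^{j(\ell(\ell-2)j+2\ell r+2)/2}\,u_N\big((\ell-2)j+r,\ 2\ell j+s-1\big)\\
-\,&q^{((\ell-2)j+2r+1)(\ell j+1)/2}\,u_N\big((\ell-2)j+r+1,\ 2\ell j+s+1\big)\Big\}.
\end{aligned}
$$
Then (2.2) gives, term by term,
$$
Y_N(r,s)=Y_{N-1}(r,s-1)+z_{N+s-1}Y_{N-1}(r+1,s+1),\tag{I}
$$
$$
Y_N(r,s)=Y_{N-1}(r,s+1)+z_{N-s+1}Y_{N-1}(r-1,s-1).\tag{II}
$$
If $0\le r\le\ell-4$ and $0\le s\le\ell$, only the term $u_N(r,s-1)$ can be exceptional. Within this range, (I) therefore holds for $s\ge1$, and (II) holds for $r,s\ge1$ and at $(0,0)$.

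The substitutions $j\to-j$ and $j\to-1-j$ give
$$
Y_N(-1-r,-s)=-q^{-r-1/2}Y_N(r,s),
$$
$$
Y_N(r,s)=-q^{(1-\ell)(r-(\ell-3)/2)}\,Y_N(\ell-3-r,2\ell-s).
$$

Let $V=Y$ for $E_7$ and $D_6$. For $A_5$ let
$$
V_N(r,s)=Y_N(r,s)+q^{3(1-r)}Y_N(2-r,8-s).
$$
In the added term, (I) and (II) exchange roles. In all three cases $V$ thus satisfies:

- (I) for $r\in\{0,1\}$ and $1\le s\le\min(\ell,7)$;
- (II) for $r=1$ and the same $s$, and also at $(0,0)$.

The symmetries above yield $V_N(-1,-1)=-q^{-1/2}V_N(0,1)$ and
$$
\begin{aligned}
V_N(1,5)&=0&&(E_7),\\
V_N(2,7)&=-q^{-5/2}V_N(1,5)&&(D_6),\\
V_N(1,5)&=V_N(1,3)&&(A_5).
\end{aligned}\tag{2.3}
$$

For a coset $\nu+Q$ define
$$
F_M^\nu(t)=\sum_{n\in\nu+Q}q^{|n|^2}t^{2(n,\omega)}{m+n\brack n},\qquad m=2M\omega-2n.
$$
Since $(m,\omega)\ge0$, this is a polynomial in $t$ of degree at most $3M$.

Now multiply (1.3) by $t^L$, sum over $L$, and interchange the sums using (2.1). Theorem 1 becomes equivalent to
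$$
F_M^0+F_M^\omega=(-tq^{1/2})_M\,V_{2M}(0,1),\tag{2.4}
$$
$$
F_M^{\omega_1}+F_M^{\omega_6}=q\,(-tq^{1/2})_M\,V_{2M}(1,5)\qquad(D_6).\tag{2.5}
$$
We shall identify each side with a sum over paths.

### 2.2 Definitions and properties of paths

We use the standard notation [13] for the untwisted affine algebra of $\mathfrak g$. Thus $\theta=\sum\theta_i\alpha_i$ is the highest root, $\alpha_0=\delta-\theta$, and $\widehat Q_+$ is the monoid generated by all the simple roots. We put $q=e^{-\delta}$ and allow rational multiples of $\delta$. On weights of level $k$, translations act by
$$
\tau_\gamma\Lambda=\Lambda+k\gamma-\big((\Lambda,\gamma)+\tfrac k2|\gamma|^2\big)\delta .
$$

Write $\tau_{-\omega}=v\pi$, where $v\in W$ is the shortest element with $v\omega=-\omega$. Then $\pi=\tau_\omega v^{-1}$ is a diagram automorphism. For $\lambda\in P$ put
$$
\widehat\lambda=\lambda+2\Lambda_0-\tfrac12(\lambda,\omega)\delta,\qquad \lambda'=2\omega+v^{-1}\lambda .
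$$
Since $(\lambda',\omega)=3-(\lambda,\omega)$, we have $\pi\widehat\lambda=\widehat{\lambda'}$.

A *height* is a dominant weight $\lambda\in Q\cup(\omega+Q)$ with $(\lambda,\theta)\le2$. The heights are $0$, $0'=2\omega$ and the following, given in the basis of simple roots.

| | $E_7$ | $D_6$ | $A_5$ |
|---|---|---|---|
| $\omega=\omega'$ | $(\frac32,2,\frac52,3,2,1,\frac32)$ | $(\frac12,1,\frac32,2,\frac32,1)$ | $(\frac12,1,\frac32,1,\frac12)$ |
| $\theta$ | $(1,2,3,4,3,2,2)$ | $(1,2,2,2,1,1)$ | $(1,1,1,1,1)$ |
| $\theta'$ | $(2,4,5,6,4,2,3)$ | $(1,2,3,4,2,2)$ | $(1,2,2,2,1)$ |
| $\xi$ | $(\frac32,3,\frac92,6,4,2,\frac72)$ | $(\frac32,2,\frac52,3,\frac32,2)$ | $(\frac32,2,\frac32,1,\frac12)$ |
| $\xi'$ | $\xi$ | $\xi$ | $(\frac12,1,\frac32,2,\frac32)$ |
| $\eta=2\omega_1$ | – | $(2,2,2,2,1,1)$ | – |
| $\eta'=2\omega_6$ | – | $(1,2,3,4,2,3)$ | – |

Two heights are *adjacent* if their difference lies in $W\omega$. Equivalently, the difference lies in $\omega+Q$ and has squared length $3/2$. So $\omega$ is adjacent to $0,2\omega,\theta,\theta'$, while $\xi$ and $\xi'$ are adjacent to $\theta,\theta',\eta,\eta'$. A *path* is a sequence $\lambda_0,\lambda_1,\dots$ of heights in which consecutive terms are adjacent.

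Define $h_k=h(\lambda_{k-1},\lambda_k,\lambda_{k+1})$ as the largest number for which
$$
\widehat\lambda_{k-1}-2\widehat\lambda_k+\widehat\lambda_{k+1}+(\tfrac32-h_k)\delta\in\widehat Q_+ .\tag{2.6}
$$
Explicitly, if $x=2\lambda_k-\lambda_{k-1}-\lambda_{k+1}=\sum x_i\alpha_i$, then
$$
2h_k=3+(x,\omega)-2\max\big(0,\ \max_i\lceil x_i/\theta_i\rceil\big).
$$
By (2.6), $h$ is unchanged if we reverse a triple or prime all its entries. For $A_5$ it is also unchanged by the diagram flip, which exchanges $\xi$ and $\xi'$. Up to these symmetries, the values of $2h$ are as follows.

| middle height | outer heights and value of $2h$ |
|---|---|
| $\omega$ | $(0,0){:}\,0$, $\ (0,\theta){:}\,1$, $\ (0,\theta'){:}\,2$, $\ (0,2\omega){:}\,3$, $\ (\theta,\theta){:}\,2$, $\ (\theta,\theta'){:}\,3$ |
| $\xi$ | $(\theta,\theta){:}\,0$, $\ (\theta,\theta'){:}\,1$, $\ (\theta,\eta){:}\,0$, $\ (\theta,\eta'){:}\,1$, $\ (\eta,\eta){:}\,0$, $\ (\eta,\eta'){:}\,3$ |
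| $0$ | $(\omega,\omega){:}\,0$ |
| $\theta$ | $(\omega,\omega){:}\,0$, $\ (\omega,\xi){:}\,0$, $\ (\xi,\xi'){:}\,2$; for $A_5$ also $(\xi,\xi){:}\,0$ |
| $\eta$ | $(\xi,\xi){:}\,0$ |

Give a path of length $N$ the weight $\prod_{k=1}^{N-1}z_k^{2h_k}$. Let $Z_M(\lambda)$ be the total weight of the paths of length $2M$ from $0$ to $\lambda$.

An entry of the table is odd exactly when one outer height is in $\{0,\theta',\eta'\}$ and the other is in $\{2\omega,\theta,\eta\}$. Hence $Z_M(0)$ and $Z_M(\eta')$ are even in $t$, while $Z_M(2\omega)$ and $Z_M(\eta)$ are odd.

**Lemma 1.** *We have*
$$
Z_M(0)+Z_M(2\omega)=(-tq^{1/2})_MV_{2M}(0,1),
$$
*and, for $D_6$,*
$$
Z_M(\eta)+Z_M(\eta')=q^{1/2}(-tq^{1/2})_MV_{2M}(1,5).
$$
*Both polynomials have degree at most $3M$ in $t$.*

*Proof.* Let $N$ be even, and sort the paths of length $N$ starting at $0$ into four classes. Divide the total weight of each class by $(-tq^{1/2})_{N/2}$, and call the results:

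- $\mathsf a_N$, for paths ending at $0$ or $2\omega$;
- $\mathsf b_N$, for paths ending at $\theta$ or $\theta'$ and arriving from $\omega$;
- $\mathsf c_N$, for paths ending at $\theta$ or $\theta'$ and arriving from $\xi$ or $\xi'$;
- $\mathsf d_N$, for paths ending at $\eta$ or $\eta'$ (in the case $D_6$).

Put $\mathsf d_N=0$ for $E_7$ and $\mathsf d_N=\mathsf b_N+\mathsf c_N$ for $A_5$.

Append two steps, and write $z=z_{N+1}$. Summing over a final height and its prime produces one of $1+z^3$, $z+z^2$, $z^2+z^3$ or $1+z$. Each of these is divisible by $1+z$, and the table gives
$$
\begin{aligned}
\mathsf a_{N+2}&=(1-z+z^2)\mathsf a_N+z(\mathsf b_N+\mathsf c_N),\\
\mathsf b_{N+2}&=z\,\mathsf a_N+z^2(\mathsf b_N+\mathsf c_N),\\
\mathsf c_{N+2}&=\mathsf b_N+z_N^2\mathsf c_N+\mathsf d_N,\\
\mathsf d_{N+2}&=\mathsf b_N+z_N^2\mathsf c_N+(1-z+z^2)\mathsf d_N\qquad(D_6).
\end{aligned}\tag{2.7}
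$$
The initial values are $\mathsf a_0=1$ and $\mathsf b_0=\mathsf c_0=\mathsf d_0=0$. By induction, $\mathsf a_N$ and $\mathsf b_N$ have degree at most $N$. Likewise $\mathsf c_N$, and for $D_6$ also $\mathsf d_N$, have degree at most $N-2$. This proves the degree bound.

We claim that (2.7) is solved by
$$
\mathsf a_N=V_N(0,1),\quad \mathsf b_N=z_{N-1}V_{N-1}(0,2),\quad \mathsf c_N=q^{1/2}V_{N-1}(1,4),\quad \mathsf d_N=q^{1/2}V_N(1,5).
$$
These have the right initial values. Applying (II) at $(1,3)$ and (I) at $(0,3)$ gives
$$
q^{1/2}V_N(1,3)=\mathsf b_N+\mathsf c_N,\qquad z_{N-1}V_N(0,3)=\mathsf b_N+z_N^2\mathsf c_N.\tag{2.8}
$$
For $N=0$ both equations read $0=0$. By (2.3) and (2.8), $\mathsf d_N$ has the prescribed value for $E_7$ and $A_5$.

Next, (II) gives
$$
V_{N+1}(0,0)=(1-z)V_N(0,1),\qquad V_{N+1}(1,2)=V_N(1,3)+z_NV_N(0,1).
$$
Substitute these into
$$
V_{N+2}(0,1)=V_{N+1}(0,0)+z_{N+2}V_{N+1}(1,2).
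$$
The result is the first line of (2.7). In view of (2.8), the second and third lines are (I) at $(0,2)$ and (II) at $(1,4)$:
$$
V_{N+1}(0,2)=V_N(0,1)+z_{N+2}V_N(1,3),\qquad V_{N+1}(1,4)=V_N(1,5)+z_{N-2}V_N(0,3).
$$

For $D_6$, (I) and (2.3) give
$$
V_{N+1}(1,6)=(1-z)V_N(1,5),\qquad V_{N+1}(0,4)=V_N(0,3)+z_{N+4}V_N(1,5).
$$
Substituting these into $V_{N+2}(1,5)=V_{N+1}(1,6)+z_{N-2}V_{N+1}(0,4)$ yields the last line. ∎

### 2.3 A multinomial conjugate pair

Let $\mu,\nu\in P_+$. Consider eventually constant sequences $p_0=0,p_1,p_2,\dots$ of dominant weights, and put
$$
m_i=p_{i-1}-2p_i+p_{i+1}+\delta_{i,1}\,\mu+\delta_{i,2}\,\nu\qquad(i\ge1).
$$
With $\chi_\lambda$ the Weyl character, define
$$
\mathcal K(\mu,\nu)=\sum_p q^{\frac12\sum_{i\ge1}|p_i-p_{i-1}|^2}\prod_{i\ge1}{m_i+p_i\brack p_i}\;\chi_{p_\infty}.\tag{2.9}
$$
Up to a power of $q$, this is the generating function of the fermionic forms of Hatayama et al. [14], written in terms of the vacancy numbers $p_i$. Define $P_\kappa$ by
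$$
\mathcal K(\kappa,0)=q^{|\kappa|^2/2}P_\kappa(q^{-1}).
$$

Let $D_if=(f-e^{-\alpha_i}s_if)/(1-e^{-\alpha_i})$ be the Demazure operators. As usual, $D_\sigma$ is defined for $\sigma$ in the extended affine Weyl group by a reduced word followed by a diagram automorphism. Put
$$
\mathcal A(f)=\sum_{\sigma\in\widehat W}\operatorname{sgn}(\sigma)\,\sigma(e^{\widehat\rho}f).
$$
Then $\mathcal AD_i=\mathcal A$, and $\mathcal A$ commutes with diagram automorphisms. We quote three results, valid for simply-laced $\mathfrak g$.

**(A)** (Naoi [15, Introduction], building on Di Francesco and Kedem [16].) With $w_0$ the longest element of $W$,
$$
e^{\Lambda_0}\mathcal K(\mu,0)=D_{\tau_{w_0\mu}}(e^{\Lambda_0}),\qquad e^{2\Lambda_0}\mathcal K(\mu,\nu)=D_{\tau_{w_0\nu}}\big(e^{2\Lambda_0}\mathcal K(\mu,0)\big).
$$
Naoi states this up to a power of $q$. That power is trivial here, because on both sides the term of classical weight $w_0(\mu+2\nu)$ carries $q^{(|\mu+\nu|^2+|\nu|^2)/2}$.

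**(B)** (Joseph [17]; see [15, §2].) If $\Lambda$ is dominant, then $e^\Lambda$ times a Demazure character is a finite sum of Demazure characters.

**(C)** (Ion [18]; see also [9, §1].) The $P_\kappa$ are the Macdonald polynomials at $t=0$, and
$$
\operatorname{CT}\big(e^{-\widehat\rho}\mathcal A(1)\,P_\kappa^*P_{\kappa_1}\big)=\delta_{\kappa,\kappa_1}(q)_\kappa .
$$
Here $*$ negates classical weights, and $\operatorname{CT}$ extracts the terms of classical weight zero.

Define coefficients $\langle\mu,\nu\rangle_\lambda$ by
$$
\mathcal A\big(e^{2\Lambda_0}\mathcal K(\mu,\nu)\big)=\sum_\lambda\langle\mu,\nu\rangle_\lambda\,\mathcal A(e^{\widehat\lambda}),
$$
where $\lambda$ runs over the dominant weights with $(\lambda,\theta)\le2$. A bar will denote $q\to q^{-1}$.

The limit in the next proof is the one used for spinon character formulas in [14, §5]. Expansions of integrable characters in the $P_\kappa$ are studied in [9,19].

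**Lemma 2.** *Let $\kappa\in P_+\cap(\mu+2\nu+Q)$, and write $m=\mu+\kappa-2n$. Then*
$$
\sum_{n\in\mu+\nu+Q}q^{|n|^2-(n,\kappa)}{m+n\brack n}=\sum_\lambda\langle\mu,\nu\rangle_\lambda\,\overline{\langle\kappa,0\rangle}_\lambda .\tag{2.10}
$$

*Proof.* Denote the left side by $S_\kappa$. We compute $G=\lim_{N\to\infty}\mathcal K(\mu,\nu+N\theta)$ in two ways.

First we use (2.9). For $i\ge3$ the differences $p_{i-1}-p_i$ form a decreasing sequence in $Q_+$. So only finitely many $p$, independently of $N$, contribute below a given power of $q$, and we may take the limit termwise.

The conditions $m_i\in Q$ force $n=p_1\in\mu+\nu+Q$ and $\kappa=p_2\in\mu+2\nu+Q$. All coordinates of $m_2$ tend to infinity, so the binomial with $i=2$ tends to $1/(q)_\kappa$.

The sum over $p_3,p_4,\dots$ is $P_\kappa(q)$. To see this, replace $q$ by $q^{-1}$ in the sum (2.9) for $\mathcal K(\kappa,0)$. Each binomial gains the factor $q^{-(m_i,p_i)}$, and in that sum
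$$
\sum_i(m_i,p_i)=(\kappa,p_1)-\sum_i|p_i-p_{i-1}|^2 .
$$
Multiplying by $q^{|\kappa|^2/2}$ therefore gives the original sum with $p_0=0$ replaced by $\kappa$ in the exponent, as required. We obtain the conjugate pair
$$
G=\sum_\kappa q^{|\kappa|^2/2}S_\kappa\,\frac{P_\kappa(q)}{(q)_\kappa}.\tag{2.11}
$$

Second, by (A) and (B), $e^{2\Lambda_0}\mathcal K(\mu,\nu)$ is a finite sum of Demazure characters $D_\sigma(e^\Lambda)$. Replacing $\nu$ by $\nu+N\theta$ applies $D_{\tau_{-N\theta}}$ to this sum.

A reduced word for $\tau_{-\theta}$ contains every simple reflection, and its powers are reduced. So $\tau_{-N\theta}$ eventually exceeds any given element in the Bruhat order. Each Demazure character therefore tends to the full character $\mathcal A(e^\Lambda)/\mathcal A(1)$. Since $\mathcal AD_\sigma=\mathcal A$, we get
$$
e^{2\Lambda_0}G\,\mathcal A(1)=\sum_\lambda\langle\mu,\nu\rangle_\lambda\,\mathcal A(e^{\widehat\lambda}).
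$$

Multiply this by $e^{-2\Lambda_0-\widehat\rho}P_\kappa^*$ and take $\operatorname{CT}$. By (2.11) and (C), the left side gives $q^{|\kappa|^2/2}S_\kappa$. On the right, write
$$
\sigma(\widehat\lambda+\widehat\rho)=2\Lambda_0+\widehat\rho+x_\sigma-d_\sigma\delta,\qquad x_\sigma\in P.
$$
The factor multiplying $\langle\mu,\nu\rangle_\lambda$ is then $\sum_\sigma\operatorname{sgn}(\sigma)\,q^{d_\sigma}[e^{x_\sigma}]P_\kappa(q)$.

On the other hand, $\mathcal A(e^{2\Lambda_0+x_\sigma})=\operatorname{sgn}(\sigma)q^{-d_\sigma}\mathcal A(e^{\widehat\lambda})$. So the same sum equals $q^{|\kappa|^2/2}\,\overline{\langle\kappa,0\rangle}_\lambda$. ∎

We now evaluate these coefficients for multiples of $\omega$. The argument is the minuscule case of the path model [20,21], combined with the reflection method of [22]. We give it in full to fix the conventions.

**Lemma 3.** *We have*
$$
\langle N\omega,0\rangle_\lambda=\sum q^{\sum_{k=1}^{N-1}(N-k)h_k},\tag{2.12}
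$$
*summed over the paths of length $N$ from $0$ to $\lambda$.*

*Proof.* Order the set $\mathcal B=W\omega+\mathbb Q\delta$ by declaring $y\le y_1$ if $y_1-y\in\widehat Q_+$. Since $\omega$ is minuscule, $(y,\alpha_i)\in\{0,\pm1\}$ for all $y\in\mathcal B$ and all $i\geq0$. Put
$$
U_N(y)=\sum_{y\le y_1\le\dots\le y_N}e^{y_1+\dots+y_N}.
$$
This is a series in $q^{-1}$ involving finitely many classical weights. We claim that
$$
D_iU_N(y)=\begin{cases}U_N(y-\alpha_i)&\text{if }(y,\alpha_i)=1,\\ U_N(y)&\text{otherwise.}\end{cases}\tag{2.13}
$$

The claim is trivial for $N=0$. Assume it for $N$. When $(y,\alpha_i)=1$ we have $D_i(e^yf)=e^yf+e^{y-\alpha_i}D_if$. Suppose that a set $S\subset\mathcal B$ contains $y+\alpha_i$ whenever it contains a $y$ with $(y,\alpha_i)=-1$. Then
$$
D_i\sum_{y\in S}e^yU_N(y)=\sum_{y\in S\cup s_iS}e^yU_N(y).\tag{2.14}
$$

Take $S=\{y_1:y_1\ge y\}$. An element of $\widehat Q_+$ that pairs positively with $\alpha_i$ has a positive $\alpha_i$-coefficient. It follows that $S\cup s_iS$ equals $\{y_1:y_1\ge y-\alpha_i\}$ if $(y,\alpha_i)=1$, and equals $S$ otherwise. This proves (2.13) for $N+1$.

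Now put $C_N(y)=(q^{-1};q^{-1})_NU_N(y)$. Since $U_N(y+\delta)=q^{-N}U_N(y)$, we have
$$
C_N(y)=\sum_{y_1\ge y,\ \ y_1-\delta\not\ge y}e^{y_1}C_{N-1}(y_1).\tag{2.15}
$$
The sum has one term for each classical weight, so $C_N(y)$ is a Laurent polynomial. For $y=-\omega$ the sum runs over $W\omega$ itself. Applying (2.14) along a reduced word for $v$ therefore gives
$$
C_{N+1}(-\omega)=D_v\big(e^\omega C_N(\omega)\big).
$$

Also $\pi\Lambda_0=\Lambda_0+\omega-\frac34\delta$ and $\pi(-\omega)=\omega-\frac32\delta$. Hence
$$
D_{\tau_{-\omega}}\big(e^{\Lambda_0}C_N(-\omega)\big)=q^{3(2N+1)/4}\,e^{\Lambda_0}C_{N+1}(-\omega),
$$
and (A) shows that $\mathcal K(N\omega,0)=q^{3N^2/4}C_N(-\omega)$.

Let $\Lambda$ be dominant, and expand $\mathcal A(e^\Lambda C_N(y))$ by (2.15). If $\Lambda+y_1$ is not dominant, then $(\Lambda,\alpha_i)=0$ and $(y_1,\alpha_i)=-1$ for some $i$. In that case both $e^{\widehat\rho+\Lambda+y_1}$ and $C_{N-1}(y_1)$ are $s_i$-invariant, so the term vanishes.

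We iterate this, starting from $\Lambda=2\Lambda_0$ and $y=-\omega$. The surviving terms correspond exactly to the paths starting at $0$. For such a path $y_1=\omega$, and $y_{k+1}-y_k$ is the element (2.6). Summing,
$$
2\Lambda_0+y_1+\dots+y_N=\widehat\lambda_N+\Big(\tfrac34N^2-\sum_k(N-k)h_k\Big)\delta .
$$
This gives (2.12). ∎

### 2.4 Proof of Theorem 1

Let $\nu\in\{0,\omega\}$, and for $D_6$ allow also $\nu\in\{\omega_1,\omega_6\}$. Put $\varepsilon_\nu=1$ for the first two weights and $\varepsilon_\nu=q^{1/2}$ for the last two. We first show that
$$
\langle N\omega,\nu\rangle_\lambda=\varepsilon_\nu\sum q^{\sum_k(N-k)h_k},\tag{2.16}
$$
summed over the paths of length $N$ from $2\nu$ to $\lambda$.

By (A), passing from $0$ to $\nu$ acts on $\mathcal A(e^{2\Lambda_0}\mathcal K)$ by the diagram automorphism contained in $\tau_{-\nu}$. For $\nu=\omega$ this automorphism is $\pi$, and (2.16) follows from Lemma 3 because priming preserves $h$.

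For $D_6$ and $\nu=\omega_1$, the automorphism sends $\widehat\lambda$ to $\widehat{\lambda^\circ}+g(\lambda)\delta$. Here $\circ$ exchanges $0\leftrightarrow\eta$, $2\omega\leftrightarrow\eta'$ and $\omega\leftrightarrow\xi$, and fixes $\theta$ and $\theta'$. Comparing norms gives
$$
g=-\tfrac12\ \text{ at }0,2\omega,\omega;\qquad g=0\ \text{ at }\theta,\theta';\qquad g=\tfrac12\ \text{ at }\xi,\eta,\eta'.
$$
By (2.6), applying $\circ$ to a path lowers $h_k$ by $g(\lambda_{k-1})-2g(\lambda_k)+g(\lambda_{k+1})$. For a path starting at $0$, it therefore lowers $\sum_k(N-k)h_k$ by $g(\lambda_N)+\frac12$. Together with the factor $q^{-g(\lambda_N)}$ coming from the automorphism, this gives (2.16). Composing with $\pi$ gives the case $\nu=\omega_6$.

Now let $0\le j\le2M$, and apply Lemma 2 with $\mu=(2M-j)\omega$ and $\kappa=j\omega$. The left side of (2.10) is $F_M^{\nu+j\omega}(q^{-j/2})$.

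On the right side we have a path of length $j$ from $0$ to $\lambda$, and a path of length $2M-j$ from $2\nu$ to $\lambda$. Join the first to the reverse of the second. The resulting path from $0$ to $2\nu$ has weight $\prod_kq^{(k-j)h_k}$, in which the junction $k=j$ contributes nothing. Therefore
$$
F_M^{\nu+j\omega}(t)=\varepsilon_\nu Z_M(2\nu)\qquad\text{at }t=q^{-j/2},\quad 0\le j\le2M.\tag{2.17}
$$

Adding the cases $\nu=0$ and $\nu=\omega$ shows that $F_M^0+F_M^\omega$ and $Z_M(0)+Z_M(2\omega)$ agree at these $2M+1$ points.

For even $j$, (2.17) equates $F_M^\nu$ with $\varepsilon_\nu Z_M(2\nu)$ separately for each $\nu$. These two polynomials have the same parity in $t$, so they also agree at $t=-q^{-j/2}$. We thus have agreement at $3M+2$ distinct points.

Both sums have degree at most $3M$, so they are equal. Lemma 1 now gives (2.4). The same argument with $\nu=\omega_1$ and $\nu=\omega_6$ gives (2.5). This proves Theorem 1. ∎

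As $M\to\infty$, $\mathcal T(L,M,a,b)$ tends to $T(L,a)/(q)_L$, where
$$
T(L,a)=\sum_{\substack{k+x+y=L\\ y-x=a}}\frac{q^{k^2/2}(q)_L}{(q)_k(q)_x(q)_y}
$$
is the trinomial $T_0$ of [11]. For fixed $L$, only finitely many $n$ and $j$ contribute to (1.3). We therefore obtain:

**Theorem 2.** *The sequence*
$$
\beta_L=\sum_{\substack{n\in P_+\cap(L\omega+Q)\\ (n,\omega)\le L/2}}\frac{q^{|n|^2}}{(q)_n\,(q)_{L/2-(n,\omega)}}\tag{2.18}
$$
*equals the right side of (1.3) with each $\mathcal T(L,M,a,b)$ replaced by $T(L,a)/(q)_L$. In particular, it belongs to a trinomial Bailey pair.*

## 3. Applications

### 3.1 Preliminaries

The other $q$-trinomial coefficient that we need is
$$
{L\brack a}_2=\sum_{k\ge0}q^{k(k+a)}{L\brack k}{L-k\brack k+a}.
$$
If $a,b\ge0$ or $a,b\le0$, then
$$
\sum_{i=0}^Lq^{i^2/2}\,\mathcal T(i,L-i,a,b)=q^{a^2/2}{L\brack a+b}_2 .\tag{3.1}
$$
This is [6, eq. (2.4)]. It is a limiting case of the transformation [6, Theorem 3.1], which is proved in [7].

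### 3.2 The Warnaar–Pearce identities for $E_6$ and $E_7$

Join a new node to the node of $\omega$. This turns $A_5,D_6,E_7$ into $E_6,E_7,E_8$. Let $\widetilde Q$ and $\widetilde\theta$ be the root lattice and highest root of the larger system, and put
$$
\Phi(L)=\sum_{\widetilde n\in\widetilde Q}q^{|\widetilde n|^2}{\widetilde m+\widetilde n\brack\widetilde n},\qquad \widetilde m=L\widetilde\theta-2\widetilde n .
$$

**Theorem 3** (conjectured in [5, §3.3]). *For every $L\ge0$,*
$$
\Phi_{E_7}(L)=\sum_j\Big\{q^{20j^2+j}{L\brack 10j}_2-q^{20j^2+9j+1}{L\brack 10j+2}_2\Big\},
$$
$$
\begin{aligned}
\Phi_{E_6}(L)=\sum_j\Big\{&q^{42j^2+j}{L\brack 14j}_2-q^{42j^2+13j+1}{L\brack 14j+2}_2\\
+\,&q^{42j^2+29j+5}{L\brack 14j+5}_2-q^{42j^2+41j+10}{L\brack 14j+7}_2\Big\}.
\end{aligned}
$$

*Proof.* The root $\widetilde\theta$ is orthogonal to the roots of $\mathfrak g$, and the new simple root is $\widetilde\alpha=\frac12\widetilde\theta-\omega$. Write $\widetilde n=\frac i2\widetilde\theta+n$ with $n\perp\widetilde\theta$. Then $\widetilde n\in\widetilde Q$ if and only if $i\in\mathbb Z$ and $n\in i\omega+Q$. Moreover,
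$$
|\widetilde n|^2=\tfrac12i^2+|n|^2,\qquad (\widetilde n,\widetilde\alpha)=\tfrac i2-(n,\omega),
$$
$$
\widetilde m=2(L-i)\widetilde\alpha+\big(2(L-i)\omega-2n\big).
$$
Thus $\Phi(L)$ is the sum over $i$ of $q^{i^2/2}$ times the left side of (1.3), taken at $(i,L-i)$. Insert the right side of (1.3) and apply (3.1) to each term. ∎

Starting from $\mathfrak g=E_7$, the same computation recovers the $E_8$ identity of [3].

### 3.3 Infinite families and an Appell–Lerch sum

Warnaar obtained the six infinite families of [6, §4] from his three conjectures by iterating [6, Theorem 3.1] and taking limits. By Theorem 1, these derivations are now unconditional.

Theorem 2 also supplies input for the trinomial Bailey lemma. Andrews and Berkovich [11, Theorem 2] give
$$
\sum_{L\ge0}(-1)_L\,q^{L/2}\frac{T(L,a)}{(q)_L}=\frac{(-1)_\infty(-q)_\infty}{(q)_\infty^2}\cdot\frac1{q^{a/2}+q^{-a/2}} .
$$
With $\beta_L$ given by (2.18) for $E_7$, we find
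$$
\sum_{L\ge0}(-1)_L\,q^{L/2}\beta_L=\frac{(-1)_\infty(-q)_\infty}{(q)_\infty^2}\sum_j\Big\{\frac{q^{5j(3j+1)/2}}{1+q^{3j}}-\frac{q^{(3j+1)(5j+2)/2}}{1+q^{3j+1}}\Big\}.\tag{3.2}
$$
The pairs for $D_6$ and $A_5$ can be treated in the same way.

## 4. Discussion

The proof shows where the trinomials come from. The only feature of (1.1) that is not binomial is the factor $(-tq^{1/2})_M$ in (2.1). On the fermionic side this factor is produced by the diagram automorphism $\pi$. At every second step a path chooses between a height and its prime, and the two weights add up to a multiple of $1+tq^{k/2}$.

Two questions remain. First, both $F_M^\nu$ and $Z_M(2\nu)$ are generating functions with nonnegative coefficients, but we compared them by interpolation. A weight-preserving bijection would give a more direct proof. Second, the right side of (3.2) has the shape of the $N=2$ superconformal characters considered in [11]. We do not know whether it is the character of a natural module.
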